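# Rigidity and stability for quadratic curvature functionals in the C⁰ topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursky and Viaclovsky proved that an Einstein metric satisfying a spectral gap condition minimizes the normalized functional ∫|Ric|² + τR² in a C^{2,α} neighborhood, and deduced a reverse Bishop inequality. We show that local minimality and rigidity hold in C⁰ neighborhoods. Outside a discrete set of τ, we give a necessary and sufficient condition for local minimality which allows non-integrable Einstein deformations. We also prove the reverse Bishop inequality at every positive Einstein metric, with no stability hypothesis, in a C^{0,α} neighborhood.

## 1. Introduction

Throughout, $M^n$ is closed and connected, $n\ge3$, and metrics are smooth. The $C^k$ and $H^k$ norms refer to a fixed metric $\bar g$. We write $V$ for volume, $E$ for the trace-free Ricci tensor, and TT for transverse-traceless. Set
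$$\mathcal F_{\tau,\sigma}=\int |Ric|^2+\tau R^2+\sigma\big(|Rm|^2-4|Ric|^2+R^2\big)\,dV,\qquad \tilde{\mathcal F}=V^{4/n-1}\mathcal F,$$
$$\mathcal F_\tau=\mathcal F_{\tau,0},\qquad b=n+4(n-1)\tau .$$
The range $b>0$ includes $\int|Ric|^2$ and $\frac14\int|Rm|^2$. In the *Weyl case* $n=4$, $\tau=-1/3$, the functional is $\frac12\int|W|^2$ plus a topological constant.

Two metrics are *equivalent* if they differ by a diffeomorphism and a constant factor, or a conformal factor in the Weyl case. Strictness of minima and isolation of critical points are understood modulo equivalence.

### Known results

Let $Ric(\bar g)=\lambda\bar g$. Let $L=-\Delta_L-2\lambda$ be the Einstein operator, and let $K$ be its kernel on TT tensors, the space of infinitesimal Einstein deformations. Put $\kappa=(1+n\tau)\lambda$.

Gursky and Viaclovsky [GV] proved the following. In the first two items, either $\lambda>0$, or $\lambda<0$ and $n\le4$.

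* **Rigidity.** If $K=0$ and $2\lambda\notin\operatorname{spec}_{TT}L$, then $\bar g$ is $C^{4,\alpha}$-isolated among critical points of $\tilde{\mathcal F}_0$.
* **Stability.** If $\tau>-1/n$ and $\operatorname{spec}_{TT}L$ misses the closed interval between $0$ and $2\kappa$, then $\bar g$ is a strict $C^{2,\alpha}$-local minimizer of $\tilde{\mathcal F}_\tau$.
* **Ricci-flat case.** If $\lambda=0$, $b>0$ and $K$ is integrable, then $\bar g$ is a $C^{2,\alpha}$-local minimizer.
* **Reverse Bishop inequality.** If $\lambda>0$ and $\bar g$ is a strict local minimizer of $\tilde{\mathcal F}_0$, then every $C^{2,\alpha}$-close metric with $Ric_g\le\lambda g$ has $V(g)\ge V(\bar g)$.

They also gave versions for other $\tau$ and for the Weyl functional.

Later work treats stability at space forms and products for further functionals [SW, BM], and rigidity under curvature sign or pinching conditions [Ca, MHLC]. Fourth-order flows have been studied near constant curvature metrics, including under integral pinching in dimension four [St, Bo, BGIM]. Volume comparison under scalar curvature bounds is known near strictly stable Einstein metrics [Yu]. Under lower Ricci bounds it holds globally for spherical and hyperbolic metrics (Bishop; [BCG]).

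I know of no earlier general result on these functionals that assumes only $C^0$ closeness, and of no volume comparison valid at an arbitrary Einstein metric.

### New results

**Theorem A.** *Let $\mathcal F=\mathcal F_{\tau,\sigma}$, with $b>0$ or in the Weyl case, and let $\bar g$ be any metric.*

1. *For all $g$ in a $C^0$ neighborhood of $\bar g$,*
$$\tilde{\mathcal F}(g)\ge\tilde{\mathcal F}(\bar g)-C\|g-\bar g\|_{C^0}.$$
2. *If $\bar g$ is a (strict) minimizer of $\tilde{\mathcal F}$ in a $C^\infty$ neighborhood, then it is a (strict) minimizer in a $C^0$ neighborhood.*
3. *If $\bar g$ and $g_i$ are critical and $g_i\to\bar g$ in $C^0$, then metrics equivalent to $g_i$ converge to $\bar g$ in $C^\infty$. This also holds for $b<0$.*

So the rigidity and local minimality results above, including those for the Weyl functional, hold in $C^0$. The competing metrics are subject to no curvature bound.

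The next theorem removes the hypotheses on $K$. Define:

* $\Sigma_{TT}$, the set of *nonzero* TT eigenvalues of $L$;
* $\Sigma$, the set of nonzero eigenvalues of $-\Delta$ on functions, with the first omitted if $\bar g$ is a round sphere;
* $q(\nu)=b\nu+2(n-4)\kappa$.

Call $\tau$ *nonresonant* if $2\kappa\notin\Sigma_{TT}$ and $q\neq0$ on $\Sigma$. This excludes only a discrete subset of $\{b>0\}$, and excludes nothing there if $\lambda=0$.

Let $\Phi$ be the Lyapunov–Schmidt reduction to $K$ of the normalized total scalar curvature, defined in §4. It is an analytic germ, independent of $\tau$, with $\Phi(k)=O(|k|^3)$. It vanishes identically in the integrable case, in particular when $K=0$.

**Theorem B.** *Let $\bar g$ be Einstein, let $b>0$, and let $\tau$ be nonresonant.*

1. *Every critical metric of $\tilde{\mathcal F}_\tau$ in a $C^0$ neighborhood of $\bar g$ is Einstein.*
2. *The metric $\bar g$ minimizes $\tilde{\mathcal F}_\tau$ in a $C^0$ neighborhood if and only if*

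   (i) *$q>0$ on $\Sigma$ and $\mu(\mu-2\kappa)>0$ for all $\mu\in\Sigma_{TT}$, and*

   (ii) *$\kappa\Phi\ge0$ near $0\in K$.*

*When (i) and (ii) hold, there is $c>0$ such that on a $C^0$ neighborhood*
$$\tilde{\mathcal F}_\tau(g)-\tilde{\mathcal F}_\tau(\bar g)\ge c\,V(g)^{4/n-1}\int|E_g|^2dV_g. \tag{1}$$

By (1), the minimum is strict if $\bar g$ is isolated among Einstein metrics. In particular, every Ricci-flat metric is a $C^0$-local minimizer whenever $b>0$, whether or not $K$ is integrable.

**Theorem C.** *Let $\bar g$ be any Einstein metric, $Ric(\bar g)=\lambda\bar g$, and let $\alpha,\eta\in(0,1)$. Every $g$ in some $C^{0,\alpha}$ neighborhood of $\bar g$ satisfies*
$$\Big|2\lambda\big(V(g)-V(\bar g)\big)+\int(R_g-n\lambda)\,dV_g\Big|\le\eta\int|Ric_g-\lambda g|\,dV_g. \tag{2}$$
*Consequently, if $\pm(Ric_g-\lambda g)\le0$, then*
$$\pm2\lambda\big(V(g)-V(\bar g)\big)\ge(1-\eta)\int|Ric_g-\lambda g|\,dV_g. \tag{3}$$

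For $\lambda\ne0$, this gives both the Bishop and the reverse Bishop inequality near every Einstein metric. Equality of volumes forces $Ric_g=\lambda g$. For $\lambda=0$, a nearby metric with $Ric\ge0$ or $Ric\le0$ must be Ricci-flat. The theorem is false for $\alpha=0$; see §7.

### Method

We smooth the competing metric by a flow. The Ricci–DeTurck flow from $C^0$ data is due to M. Simon [MS] and Koch–Lamm [KL], and Bamler [Ba] used it to control scalar curvature under $C^0$ limits. Section 2 adapts the space-time $L^2$ norms of [KL] to fourth-order flows of metrics. Section 4 follows L. Simon's approach to Łojasiewicz inequalities [LS]; compare [CM, HM].

## 2. A smoothing estimate

Let $m\in\{1,2\}$. On $(M,\bar g)$ consider the system
$$\partial_th+\mathcal Ah=f+N(h) \tag{4}$$
for a symmetric 2-tensor $h$, under the following assumptions.

* $f$ is smooth and independent of time.
* $\mathcal A$ is a linear operator of order $2m$, with smooth time-independent coefficients and symmetric positive definite principal symbol.
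* $N(h)$ is a finite sum of terms
$$a(x,h)*\nabla^{i_1}h*\dots*\nabla^{i_l}h,\qquad l\ge2,\quad i_j\ge0,\quad \textstyle\sum i_j\le2m,$$
where $a$ is smooth for $|h|\le1/2$.

For small $|h|$, (4) is a quasilinear strongly parabolic system. We use the standard short-time existence theorem and interior Schauder estimates for such systems. We also use the following bounds [Ei, Gr] for the kernel of $e^{-t\mathcal A}$, valid for $0<t\le1$:
$$|\nabla_x^i\nabla_y^j\mathcal K(t,x,y)|\le Ct^{-(n+i+j)/2m}\exp\big(-c\,d(x,y)/t^{1/2m}\big). \tag{5}$$

**Proposition 1.** *There are $\epsilon_0>0$ and constants $C_k$, depending only on (4), with the following property. Let $h_0$ be smooth and $0<T\le1$. Put $\rho=\|h_0\|_{C^0}$ if $f=0$, and $\rho=\|h_0\|_{C^0}+T$ otherwise. If $\rho\le\epsilon_0$, then (4) has a smooth solution on $[0,T]$ with $h(0)=h_0$, and*
$$\|\nabla^kh(t)\|_{C^0}\le C_k\,\rho\,t^{-k/2m}\qquad(k\ge0). \tag{6}$$
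*If $m=1$, $f=0$, and $\rho$ is small depending on $\alpha\in(0,1)$, then also*
$$\|h(t)\|_{C^2}\le C_\alpha\|h_0\|_{C^{0,\alpha}}\,t^{-1+\alpha/2}. \tag{7}$$

*Proof.* We may assume $\rho>0$. Let $h$ be a smooth solution on $[0,T']\subset[0,T]$ with $|h|\le\delta$, where $\rho\le\delta$ and $\delta$ is small. We will prove (6) with $\delta$ in place of $\rho$, together with
$$|h|\le C_*(\rho+\delta^2),\qquad C_*\ge1. \tag{8}$$
This suffices. With $\delta=4C_*\rho$ and $\rho$ small, (8) improves $|h|\le\delta$ to $|h|\le\delta/2$, and the derivative bounds allow the solution to be continued up to $T$.

For $t\in(0,T']$ put $r=t^{1/2m}$ and $D=r\nabla$, and use the rescaled time $s=t'/t\in[0,1]$. The system becomes
$$\partial_sh+\mathcal A_rh=tf+N_r(h).$$
It has the same form, with $D$ in place of $\nabla$. Its coefficients and their $D$-derivatives are bounded uniformly in $r\le1$, and $tf=O(\delta)$ in every $C^k$ norm.

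**Step 1: derivatives.** Let $y(t)$ be the parabolic $C^{2m+1/2}$ norm of $h$ on $M\times[\frac12,1]$ in these rescaled variables. Put $Y(t)=\sup_{t'\le t}y(t')$. While $Y\le1$, the interior Schauder estimate on $M\times[\frac14,1]$ gives
$$Y\le C(\delta+Y^2).$$
Since $h$ is smooth up to time zero, $Y$ is continuous and $Y(0+)=\|h_0\|_{C^0}\le\delta$. Hence $Y\le C\delta$ if $\delta$ is small.

Now regard each term of $N_r$ as linear in its most differentiated factor. This gives a uniformly parabolic linear system whose coefficients involve at most $m$ derivatives of $h$. Schauder bootstrapping yields $|\nabla^kh(t)|\le C_k\delta t^{-k/2m}$ for all $k$.

**Step 2: a space-time $L^2$ bound.** Embed $M$ in a Euclidean space, fix $x\in M$, and set
$$\phi(y)=(1+|x-y|^2/r^2)^{-n},\qquad d\omega=r^{-n}\phi^2dV,\qquad I(s)^2=\delta^2+\int|D^mh|^2d\omega .$$
Then $|D^j\phi|\le C_j\phi$, and $\omega$ has uniformly bounded mass. If $m=2$, integration by parts gives
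$$\int|Dh|^4d\omega\le C\delta\int\big(|Dh|^2|D^2h|+|Dh|^3\big)d\omega .$$
By Young's inequality, $\|Dh\|^2_{L^4(\omega)}\le C\delta I$. For either value of $m$, Hölder's inequality now shows that if all $i_j\le m$ and $w=\sum i_j\le2m$, then
$$\int\prod_{j=1}^l|D^{i_j}h|\,d\omega\le C\delta^{\,l-w/m}I^{\,w/m}\le C\delta^{\,l-2}I^2. \tag{9}$$

In each term of $N_r$, at most one factor carries more than $m$ derivatives. After pairing with a test tensor, we move the excess derivatives off that factor. Then every factor, including the test tensor, carries at most $m$ derivatives. The total order does not increase, and the number of factors of $h$ does not decrease.

Test the equation with $r^{-n}\phi^2h$.

* The terms from $N_r$ have at least three factors of $h$, so they are $O(\delta I^2)$ by (9).
* The source term is $O(\delta^2)$.
* For the linear term, apply Gårding's inequality to $\phi h$. The commutators with $\phi$ have two factors of $h$ and total order at most $2m-1$. After integration by parts they are $O(\delta^{1/m}I^{2-1/m})$, by (9).

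For small $\delta$, Young's inequality therefore gives
$$\frac d{ds}\int|h|^2d\omega\le-cI^2+C\delta^2 .$$
Integrating,
$$\int_0^1I^2\,ds\le C\delta^2. \tag{10}$$

**Step 3: the sup bound.** Write $h(x,t)$ by Duhamel's formula. By (5), the contributions of $h_0$ and $f$ are $O(\rho)$. On $[t/2,t]$, Step 1 gives $|N(h)|\le C\delta^2/t$, which contributes $O(\delta^2)$.

For $t'\le t/2$, (5) gives $|D^j_y\mathcal K(t-t',x,\cdot)|\le Cr^{-n}\phi^2$. Integrate by parts as in Step 2, with $\mathcal K$ as the test tensor. By (9) and (10), the interval $[0,t/2]$ contributes at most $C\int_0^{1/2}I^2ds\le C\delta^2$. This proves (8), and hence (6).

**Step 4: Hölder data.** Let $m=1$ and $f=0$. Differentiating (4) shows that $U=(h,\nabla h)$ solves a homogeneous linear parabolic system
$$\partial_tU=a_2*\nabla^2U+a_1*\nabla U+a_0*U,$$
where $|a_1|\le Ct^{-1/2}$ and $|a_0|\le Ct^{-1}$. By (6), the rescaled coefficients have bounded Hölder norms for $s\in[\frac12,1]$. Hence
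$$\|h(t)\|_{C^2}\le Ct^{-1/2}\sup_{[t/2,t]}\|h\|_{C^1}. \tag{11}$$

Put $Z=\sup_t t^{(1-\alpha)/2}\|h(t)\|_{C^1}$, which is finite. By (6) and (11), $\|N(h(t))\|_{C^0}\le C\rho Zt^{-1+\alpha/2}$. Now use the standard bound $\|e^{-t\mathcal A}\|_{C^{0,\beta}\to C^1}\le Ct^{(\beta-1)/2}$ for $\beta=0$ and $\beta=\alpha$:
$$\|h(t)\|_{C^1}\le Ct^{(\alpha-1)/2}\|h_0\|_{C^{0,\alpha}}+C\rho Z\int_0^t(t-t')^{-1/2}(t')^{-1+\alpha/2}dt'.$$
Thus $Z\le C\|h_0\|_{C^{0,\alpha}}+C_\alpha\rho Z$. Absorbing the last term and applying (11) proves (7). ∎

## 3. Proof of Theorem A

The gradient of the $\sigma$-term is algebraic in the curvature, so by [Be, Ch. 4]
$$\nabla\mathcal F=-\Delta Ric+(1+2\tau)\nabla^2R-(\tfrac12+2\tau)(\Delta R)g+Rm*Rm. \tag{12}$$
Also $\nabla\tilde{\mathcal F}=V^{4/n-1}(\nabla\mathcal F-c(g)g)$, where $c(g)=\frac{n-4}{2n}\mathcal F/V$.

Consider the flow
$$\partial_tg=-\nabla\mathcal F(g)+c(\bar g)\,g+\mathcal L_{X}g+\Theta,\qquad X=-(\Delta_{\bar g}\operatorname{div}_{\bar g}g)^\sharp, \tag{13}$$
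with the index raised by $\bar g$. If $b>0$, take $\Theta=0$. In the Weyl case take
$$\Theta=(\Delta_gw)g-\nabla_g^2w,\qquad w=R_g-R_{\bar g},$$
a conformal correction similar to that in [BH].

The right side of (13) differs from $-V^{1-4/n}\nabla\tilde{\mathcal F}$ by terms tangent to the equivalence class of $g$. Hence
$$\frac d{dt}\tilde{\mathcal F}(g_t)=-V^{1-4/n}\|\nabla\tilde{\mathcal F}\|^2_{L^2(g_t)}\le0. \tag{14}$$
If every $g_t$ is critical, then all the $g_t$ are equivalent.

In terms of $h=g-\bar g$, the right side of (13) is a sum of products of derivatives of $h$. Each product has total order at most four, with coefficients smooth in $(x,h)$. Taylor expansion of the coefficients puts (13) in the form (4) with $m=2$. Moreover, $f=0$ when $\bar g$ is critical.

To check the symbol, take $|\xi|=1$ and put $\pi=\bar g-\xi\otimes\xi$. Decompose orthogonally
$$h=z+u\pi+(\xi\otimes v+v\otimes\xi),\qquad \operatorname{tr}z=0,\quad z\xi=0.$$
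The symbols of $Ric'$ and $R'$ kill the last summand. On the other two,
$$Ric':\ z\mapsto\tfrac12z,\quad \pi\mapsto\tfrac12\big(\pi+(n-1)\xi\otimes\xi\big);\qquad R':\ z\mapsto0,\quad\pi\mapsto n-1.$$
So $(\nabla\mathcal F)'$ has symbol $h\mapsto\frac12z+\frac b2u\pi$. The Lie derivative adds $\xi\otimes h\xi+h\xi\otimes\xi$ to the symbol of $\mathcal A$. In the Weyl case, $\Theta$ adds $(n-1)u\pi$.

The total symbol is symmetric, with quadratic form
$$\tfrac12|z|^2+b'|u\pi|^2+2|h\xi|^2,$$
where $b'=b/2$ if $b>0$, and $b'=3$ in the Weyl case. This is positive definite, so Proposition 1 applies.

**Part 1.** Let $\epsilon=\|g-\bar g\|_{C^0}>0$ be small, and run (13) from $g$ for time $T=\epsilon$. By (6), $h=h(T)$ satisfies $\|h\|_{C^0}\le C\epsilon$ and $\|h\|_{C^2}\le C\epsilon^{1/2}$. By (14) and Taylor's theorem,
$$\tilde{\mathcal F}(g)\ge\tilde{\mathcal F}(\bar g+h)=\tilde{\mathcal F}(\bar g)+\langle\nabla\tilde{\mathcal F}(\bar g),h\rangle_{L^2}+O(\|h\|_{C^2}^2)\ge\tilde{\mathcal F}(\bar g)-C\epsilon .$$

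**Part 2.** Now $\bar g$ is critical, so we may take $T=1$. Then
$$\|g_1-\bar g\|_{C^k}\le C_k\|g-\bar g\|_{C^0}\quad\text{for all }k. \tag{15}$$
If $g$ is $C^0$-close to $\bar g$, then $g_1$ lies in the given $C^\infty$ neighborhood. Hence $\tilde{\mathcal F}(g)\ge\tilde{\mathcal F}(g_1)\ge\tilde{\mathcal F}(\bar g)$.

If $\tilde{\mathcal F}(g)=\tilde{\mathcal F}(\bar g)$, then (14) shows that $g$ is equivalent to $g_1$. In the strict case, $g_1$ is equivalent to $\bar g$.

**Part 3, Weyl case.** Run (13) from a critical metric, and pull back by diffeomorphisms to remove the Lie derivative terms. Then $\partial_tg=-Z+\vartheta g$, where $Z=\nabla\mathcal F(g)$ and $\vartheta$ is a function. Conformal covariance of the Bach tensor gives
$$\partial_tZ=-(\nabla\mathcal F)'_gZ-\vartheta Z.$$

The tensor $Z$ is TT for $g_t$. On TT tensors, $(\nabla\mathcal F)'$ agrees with
$$(\nabla\mathcal F)'+\operatorname{div}^*\nabla^*\nabla\operatorname{div}+g\,\Delta^2\operatorname{tr},$$
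which is strongly elliptic by the symbol computation. Gårding's inequality gives $\frac d{dt}\|Z\|_{L^2}^2\le C\|Z\|_{L^2}^2$, where $C$ may depend on the solution. Since $Z(0)=0$, we get $Z\equiv0$. So the flow stays in one equivalence class, and (15) finishes the proof.

**Part 3, $b\neq0$.** Put $Q_i=\max(1,\max|Rm(g_i)|)$. The metrics $Q_ig_i$ have $|Rm|\le1$. Their unit balls have volume bounded below, because $g_i\to\bar g$ uniformly. Hence they have harmonic charts of uniform size, with uniform $W^{2,p}$ bounds for any fixed $p>n$ (see [Pe]).

They also satisfy $\nabla\mathcal F=c_ig$, and the trace of (12) reads
$$-\tfrac b2\Delta R=Rm*Rm+nc_i.$$
Integrating this shows that $c_i$ is bounded.

Suppose the metric is bounded in $W^{k,p}$, with $k\ge2$. On smaller charts, the traced equation bounds $R$ in $W^{k,p}$. Then (12) bounds $Ric$ in $W^{k,p}$, and the Ricci equation in harmonic coordinates bounds the metric in $W^{k+1,p}$. So all derivatives are bounded.

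Take base points where $|Rm|$ is maximal. If $Q_i\to\infty$ along a subsequence, we obtain a smooth nonflat pointed limit. But uniform convergence to $\bar g$ forces the pointed Gromov–Hausdorff limit to be Euclidean space. This contradicts the Myers–Steenrod theorem, so $Q_i$ is bounded.

Thus every subsequence of $g_i$ has a further subsequence converging smoothly modulo diffeomorphisms. The limit is isometric to the Gromov–Hausdorff limit $(M,\bar g)$. ∎

## 4. Reduction at an Einstein metric

From now on $Ric(\bar g)=\lambda\bar g$, and we scale so that $V(\bar g)=1$. Unmarked norms $\|\cdot\|$ are $L^2$ norms. For a metric $g$, let $r$ be the mean of $R$, and put
$$S=Ric-\tfrac rng,\qquad s=\operatorname{tr}S=R-r,\qquad \mathcal H=V^{2/n-1}\int R\,dV.$$
Then
$$\tilde{\mathcal F}_\tau=\mathcal D+(\tau+\tfrac1n)\mathcal H^2,\qquad \mathcal D=V^{4/n-1}\int(|S|^2+\tau s^2)\,dV. \tag{16}$$

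Let $X^j$ be the space of $H^j$ symmetric tensors with $\operatorname{div}h=0$ and $\int\operatorname{tr}h=0$. The orthogonal complement of $X^0$ consists of the tensors $\mathcal L_Y\bar g+c\bar g$, with $c$ constant. The orthogonal projection $\Pi$ onto $X^0$ is bounded on each $H^j$. Write $X^j_\perp=X^j\cap K^\perp$, and let $\Pi_\perp$ be the corresponding projection.

Fix $d>n/2+4$. By the slice theorem [Eb], every metric $C^\infty$-close to $\bar g$ is, up to diffeomorphism and scaling, of the form $\bar g+h$ with $h\in X^d$ small.

Let $G(h)$ be the $L^2(\bar g)$-gradient of $h\mapsto\mathcal H(\bar g+h)$. It is an analytic map $H^d\to H^{d-2}$ near $0$. Since $\nabla\mathcal H=-V^{2/n-1}(S-\frac s2g)$ and $n\ge3$, the norms $\|G\|$ and $\|S\|$ are comparable. Put $B=G'(0)$.

### The Hessians

For $-\Delta f=\nu f$ with $\nu>0$, define
$$h_f=(\lambda-\nu)f\bar g-\nabla^2f .$$
This tensor is divergence-free, has trace $(n\lambda-(n-1)\nu)f$, and satisfies $Lh_f=(\nu-2\lambda)h_f$. For $h\in X^0$,
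$$\langle h,h_f\rangle=(\lambda-\nu)\int f\operatorname{tr}h. \tag{17}$$

By the Lichnerowicz–Obata theorem, $\nu>\lambda$, and $h_f=0$ only for first eigenfunctions on the round sphere. By (17), the TT eigentensors of $L$, together with the $h_f$ for $\nu\in\Sigma$, give an orthogonal basis of $X^0$.

The operator $B$ kills Lie derivatives, and the conformal variation formulas give $B(f\bar g)=-\frac{n-2}2h_f$. Hence
$$B|_{TT}=-\tfrac12L,\qquad Bh_f=\tfrac{n-2}2(\nu-\lambda)h_f .$$
In particular, $B:X^{j+2}_\perp\to X^j_\perp$ is an isomorphism.

By (16), the Hessian $J$ of $\tilde{\mathcal F}_\tau$ on the slice is
$$\langle Jh,h\rangle=2\|Bh\|^2+\frac{2(4\tau+4-n)}{(n-2)^2}\|\operatorname{tr}Bh\|^2+2\kappa\langle Bh,h\rangle .$$
Using (17), we recover the factorizations of [GV]:
$$J|_{TT}=\tfrac12L(L-2\kappa),\qquad Jh_f=\tfrac12(\nu-\lambda)\,q(\nu)\,h_f. \tag{18}$$

### The reduced function

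For small $k\in K$, the analytic implicit function theorem gives a unique small $w(k)\in X_\perp^d$ such that $h_k=k+w(k)$ satisfies $\Pi_\perp G(h_k)=0$. Moreover, $w(k)=O(|k|^2)$. Define
$$\Phi(k)=\mathcal H(\bar g+h_k)-n\lambda .$$
Then $\Phi$ is analytic, $\Phi=O(|k|^3)$, and $\nabla\Phi(k)=\Pi G(h_k)$. Every small $h\in X^d$ can be written as $h_k+v$ with $v\in X_\perp^d$.

**Lemma 2.** (a) *For small $k$, we have $|\nabla\Phi(k)|\le\|G(h_k)\|\le2|\nabla\Phi(k)|$.*

(b) *There is $\theta\in(0,1]$ such that $|\mathcal H(g)-n\lambda|\le C\|S_g\|^{1+\theta}$ on a $C^\infty$ neighborhood of $\bar g$.*

By (a), $\Phi\equiv0$ exactly when all the metrics $\bar g+h_k$ are Einstein. This is the integrable case.

*Proof.* (a) Write $(1-\Pi)G(h)=\mathcal L_Y\bar g+c\bar g$, with $\|Y\|_{H^1}+|c|\le C\|(1-\Pi)G\|$. The invariances of $\mathcal H$ give
$$\langle G,\ \mathcal L_Y(\bar g+h)+c(\bar g+h)\rangle=0.$$
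Therefore
$$\|(1-\Pi)G\|^2=-\langle G,\mathcal L_Yh+ch\rangle\le C\|h\|_{C^1}\|G\|\,\|(1-\Pi)G\|.$$
For small $h$ this gives $\|G\|\le2\|\Pi G\|$, which proves (a).

(b) By invariance we may take $g=\bar g+h$ with $h=h_k+v$. For small $h'$,
$$\|G'(h')v-Bv\|\le C\|h'\|_{C^2}\|v\|_{H^2}.$$
Thus $\Pi_\perp G(h)=Bv+o(\|v\|_{H^2})$ in $L^2$, and so $\|v\|_{H^2}\le C\|G(h)\|$. It follows that $|\nabla\Phi(k)|\le\|G(h_k)\|\le C\|G(h)\|$.

Since $G(h_k)\perp v$, Taylor's theorem gives $\mathcal H(g)-n\lambda=\Phi(k)+O(\|v\|^2_{H^2})$. The finite-dimensional Łojasiewicz inequality $|\Phi|\le C|\nabla\Phi|^{1+\theta}$ completes the proof. ∎

## 5. Proof of Theorem B

By Theorem A, it suffices to work in $C^\infty$ neighborhoods.

### Part 2 when κ = 0

Conditions (i) and (ii) hold automatically, so we must prove minimality. If $\tau=-1/n$, then $\mathcal F_\tau=\int|E|^2$ and this is clear. Otherwise $\lambda=0$.

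Following [DT], solve $\Delta_gf=s$. The Bianchi identity and the Bochner formula give
$$\int s^2=\frac{2n}{n-2}\int\langle E,\mathring\nabla^2f\rangle,\qquad \int|\mathring\nabla^2f|^2=\frac{n-1}n\int s^2-\int Ric(\nabla f,\nabla f),$$
where $\mathring\nabla^2$ is the trace-free Hessian. As $g\to\bar g$, the last integral is $o(1)\|s\|^2$, by the Poincaré inequality. By Cauchy–Schwarz and $|S|^2=|E|^2+s^2/n$,
$$\|S\|^2\ge\Big(\frac n{4(n-1)}-o(1)\Big)\|s\|^2 .$$
Since $b>0$, it follows that $\mathcal D\ge c\|S\|^2$. Lemma 2(b) gives $\mathcal H^2\le C\|S\|^{2+2\theta}$. By (16), $\tilde{\mathcal F}_\tau\ge0=\tilde{\mathcal F}_\tau(\bar g)$ near $\bar g$.

### Part 2 when κ ≠ 0

Put $\Psi=\kappa\Phi$ and $F(h)=\tilde{\mathcal F}_\tau(\bar g+h)-\tilde{\mathcal F}_\tau(\bar g)$. By (16) and Lemma 2(a),
$$F(h_k)=2\Psi(k)+O\big(\Psi^2+|\nabla\Psi|^2\big). \tag{19}$$

*Sufficiency.* By (i) and (18), $\langle Jv,v\rangle\ge c\|v\|_{H^2}^2$ on $X^d_\perp$. The integrands depend smoothly on the 2-jet of the metric, so
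$$|D^2F(h)(v,v)-\langle Jv,v\rangle|\le C\|h\|_{C^2}\|v\|^2_{H^2}.$$
Since $\mathcal D$ is quadratic in $S$, (16) and Lemma 2(a) also give $|DF(h_k)v|\le C|\nabla\Psi(k)|\,\|v\|_{H^2}$. Taylor's theorem and Young's inequality now yield
$$F(h_k+v)\ge2\Psi-C\big(\Psi^2+|\nabla\Psi|^2\big). \tag{20}$$

We have $\nabla\Psi=O(|k|^2)$ and $\nabla^2\Psi=O(|k|)$. So for any fixed $A>0$ and all sufficiently small $k$, condition (ii) gives
$$0\le\Psi\big(k-A\nabla\Psi(k)\big)\le\Psi(k)-\tfrac A2|\nabla\Psi(k)|^2 .$$
Taking $A$ large, (20) gives $F(h_k+v)\ge\Psi(k)\ge0$.

*Necessity.* At a local minimum $J\ge0$. Then (18) and nonresonance give (i).

For (ii), note that (19) gives $-\Psi\le C|\nabla\Psi|^2$ near $0$. So $u=\sqrt{\max(-\Psi,0)}$ satisfies $|\nabla u|\ge c>0$ wherever $u>0$. Since $u=O(|k|^{3/2})$, we can choose a small $\rho$ such that $u<c\rho/4$ on $\{|k|\le\rho\}$.

Suppose $u(k_0)>0$ for some $|k_0|<\rho/2$. The function $u-\frac c2|k-k_0|$ is positive at $k_0$ and negative on $\{|k|=\rho\}$. At its interior maximum we have $u>0$ and $|\nabla u|\le c/2$, a contradiction. This proves (ii).

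### Inequality (1)

For small $c>0$,
$$\tilde{\mathcal F}_\tau-c\,\tilde{\mathcal F}_{-1/n}=(1-c)\,\tilde{\mathcal F}_{\tau'},\qquad \tau'=\frac{\tau+c/n}{1-c},\qquad\kappa'=\frac\kappa{1-c}.$$
The conditions $b>0$, (i) and (ii) persist for $\tau'$. So $\bar g$ is a $C^0$-local minimizer of $\tilde{\mathcal F}_{\tau'}$, and this statement is (1).

### Part 1 when κ = 0

By (18), $J:X_\perp^d\to X_\perp^{d-4}$ is an isomorphism. Apply the Lyapunov–Schmidt reduction of §4 to $\tilde{\mathcal F}_\tau$ itself. Nearby critical metrics then correspond to critical points of an analytic function on $K$. By the Łojasiewicz inequality, they all have the critical value $\tilde{\mathcal F}_\tau(\bar g)$. By (1), they are Einstein.

### Part 1 when κ ≠ 0

For $\sigma=0$, the algebraic part of (12) is
$$-2\mathring R(Ric)+\tfrac12|Ric|^2g-2\tau R\,Ric+\tfrac\tau2R^2g,\qquad \mathring R(h)_{ij}=R_{ikjl}h^{kl}.$$
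Substitute $Ric=S+\ell g$, where $\ell=r/n$, and write $L_g=-\Delta-2\mathring R$. The critical point equation becomes
$$\begin{aligned}\big(L_g-2(1+n\tau)\ell\big)S&+(1+2\tau)\nabla^2s-(\tfrac12+2\tau)(\Delta s)g\\&+\big(1+(n-2)\tau\big)\ell s\,g=S*S+cg\end{aligned} \tag{21}$$
for a constant $c$. Its trace is
$$-\tfrac b2\Delta s+(n-4)(1+n\tau)\ell s=S*S+nc. \tag{22}$$
Integrating (22) gives $c=O(\|S\|^2)$.

Suppose that non-Einstein critical metrics $g_i$ converge smoothly to $\bar g$. The right sides of (21) and (22) are then $o(\|S_i\|)$ in $L^2$. Elliptic estimates, first for (22) and then for (21), bound $S_i/\|S_i\|$ in $H^2$. A subsequence converges in $H^1$ to a tensor $U$ with $\|U\|=1$.

The trace $u=\operatorname{tr}U$ has mean zero and satisfies $q(-\Delta)u=0$. The Bianchi identity gives $\operatorname{div}U=\frac12du$. On the round sphere, pairing this identity with gradients of first eigenfunctions shows that $u$ is orthogonal to those eigenfunctions.

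Nonresonance therefore gives $u=0$. So $U$ is TT, and (21) gives $LU=2\kappa U$. Since $\kappa\neq0$, this contradicts $2\kappa\notin\Sigma_{TT}$. ∎

## 6. Proof of Theorem C

Put $P=Ric-\lambda g$ and $p=\operatorname{tr}_gP$, and define
$$\mathcal E(g)=\int\big(R-(n-2)\lambda\big)dV=2\lambda V+\int p\,dV.$$
Its gradient is $-(P-\frac p2g)$. Inequality (2) says that $|\mathcal E(g)-\mathcal E(\bar g)|\le\eta\|P\|_{L^1}$.

**Step 1: smoothly close metrics.** Let $\bar p$ be the mean of $p$. Then $\|S\|+|\bar p|\le C\|P\|$. By Lemma 2(b),
$$V^{2/n}(n\lambda+\bar p)=n\lambda+e,\qquad |e|\le C\|P\|^{1+\theta}.$$
If $\lambda=0$, this gives $\mathcal E=V\bar p=O(|e|)$. If $\lambda\ne0$, it gives $V=1-\bar p/(2\lambda)+O(|e|+\bar p^2)$, and hence
$$\mathcal E=V(2\lambda+\bar p)=2\lambda+O(|e|+\bar p^2).$$
In both cases $|\mathcal E(g)-\mathcal E(\bar g)|\le C\|P\|^{1+\theta}$.

Now use the interpolation inequality $\|P\|\le C\|P\|_{L^1}^{1-\beta}\|P\|_{H^j}^\beta$, where $\beta=n/(n+2j)$. Taking $j$ large, we obtain on a $C^\infty$ neighborhood of $\bar g$
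$$|\mathcal E(g)-\mathcal E(\bar g)|\le C\|P\|_{L^1}^{1+\theta/2}. \tag{23}$$

**Step 2: Hölder close metrics.** Let $\epsilon=\|g-\bar g\|_{C^{0,\alpha}}$ be small. Run the Ricci–DeTurck flow
$$\partial_tg=-2P+\mathcal L_Wg,\qquad W^k=g^{ij}(\Gamma_{ij}^k-\bar\Gamma_{ij}^k),$$
from $g_0=g$. It has the form (4) with $m=1$ and $f=0$. By Proposition 1 it exists on $[0,1]$, with $\|g_1-\bar g\|_{C^k}\le C_k\epsilon$ for all $k$, and
$$|P_t|\le C\epsilon\,t^{-1+\alpha/2},\qquad |Rm_t|\le Ct^{-1+\alpha/2}. \tag{24}$$
Both bounds are integrable in time.

After pulling back by diffeomorphisms, the flow is $\partial_tg=-2P$. Then
$$\partial_tP=\Delta_LP+2\lambda P,\qquad \partial_t\,dV=-p\,dV.$$
Kato's inequality gives $(\partial_t-\Delta)|P|\le C(1+|Rm|)|P|$ in the weak sense. Integrating over $M$, and using (24) and Gronwall's lemma, we obtain
$$\|P_t\|_{L^1}\le C\|P_0\|_{L^1}\qquad(0\le t\le1).$$

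Since $\frac d{dt}\mathcal E=\int(2|P|^2-p^2)\,dV$,
$$|\mathcal E(g_1)-\mathcal E(g_0)|\le C\int_0^1\|P_t\|_{L^\infty}\|P_t\|_{L^1}\,dt\le C\epsilon\|P_0\|_{L^1}.$$
Applying (23) to $g_1$, for which $\|P_1\|_{L^1}\le C\epsilon$, gives
$$|\mathcal E(g_1)-\mathcal E(\bar g)|\le C\epsilon^{\theta/2}\|P_0\|_{L^1}.$$
Adding these two bounds proves (2) for small $\epsilon$.

Finally, if $\pm P\le0$, then $\mp p\ge|P|$ pointwise, and (3) follows from (2). ∎

## 7. Sharpness and scope

**Condition (ii) cannot be dropped.** The cubic term of $\Phi$ is a nonzero multiple of Koiso's second-order obstruction to integrability. This obstruction does not vanish on $S^2\times\mathbb{CP}^{2m}$, $m\ge2$ [Ko], so $\Phi$ changes sign there.

The proof that (ii) is necessary used no spectral hypothesis. Hence this Einstein metric is not a local minimizer for any $\tau\ne-1/n$, although by (18) its Hessian is nonnegative for all $\tau$ near $-1/n$. In particular, the hypothesis of the reverse Bishop theorem of [GV] fails for this metric, while Theorem C applies.

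**Theorem C fails in $C^0$.** Lohkamp [Lo] proved that metrics with $Ric<0$ are $C^0$-dense in the space of all metrics. For $\lambda>0$, approximate $(1-\delta)\bar g$ by such metrics. They satisfy $Ric_g\le\lambda g$ and $V(g)<V(\bar g)$.

**The minima need not be global.** Section 1 of [GV] conjectures that the round $S^4$ globally minimizes $\mathcal F_0$. A standard Taub–NUT collapse shows that it does not.

Choose a smooth $\varphi>0$ on $(0,3)$, equal to $r$ on $(0,1]$ and to $3-r$ on $[2,3)$. Let $\omega$ be the Hopf connection form on $S^3$, with fiber period $4\pi$. Put
$$g_\epsilon=U\,(dr^2+\varphi^2g_{S^2})+\epsilon^2U^{-1}\omega^2,\qquad U=1+\epsilon/\varphi .$$
On both ends this is the Ricci-flat Taub–NUT metric, so it extends smoothly to $S^4$. On $1\le r\le2$ it has bounded curvature and volume $O(\epsilon)$. Thus $\mathcal F_0(g_\epsilon)\to0$.

**Cases not covered.** At resonant $\tau$, Theorem A reduces $C^0$ minimality to smooth minimality, but Theorem B does not decide the latter. The degenerate case $b=0$, $n\ne4$, is not treated.

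## References

[Ba] R. Bamler, *A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature*, Math. Res. Lett. 23 (2016).

[BCG] G. Besson, G. Courtois, S. Gallot, *Entropies et rigidités des espaces localement symétriques de courbure strictement négative*, Geom. Funct. Anal. 5 (1995).

[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[BGIM] E. Bahuaud, C. Guenther, J. Isenberg, R. Mazzeo, *Linear and nonlinear stability for the Bach flow, I*, arXiv:2508.06633.

[BH] E. Bahuaud, D. Helliwell, *Short-time existence for some higher-order geometric flows*, Comm. PDE 36 (2011).

[BM] A. Bhattacharya, S. Maity, *Stability of quadratic curvature functionals at product Einstein manifolds*.

[Bo] V. Bour, *Fourth order curvature flows and geometric applications*, arXiv:1012.0342.

[Ca] G. Catino, *Some rigidity results on critical metrics for quadratic functionals*, Calc. Var. PDE 54 (2015).

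[CM] T. Colding, W. Minicozzi, *On uniqueness of tangent cones for Einstein manifolds*, arXiv:1206.4929.

[DT] C. De Lellis, P. Topping, *Almost-Schur lemma*, Calc. Var. PDE 43 (2012).

[Eb] D. Ebin, *The manifold of Riemannian metrics*, Proc. Sympos. Pure Math. 15 (1970).

[Ei] S. Eidelman, *Parabolic Systems*, North-Holland, 1969.

[Gr] P. Greiner, *An asymptotic expansion for the heat equation*, Arch. Rational Mech. Anal. 41 (1971).

[GV] M. Gursky, J. Viaclovsky, *Rigidity and stability of Einstein metrics for quadratic curvature functionals*, arXiv:1105.4648; J. reine angew. Math. 700 (2015).

[HM] R. Haslhofer, R. Müller, *Dynamical stability and instability of Ricci-flat metrics*, arXiv:1301.3219.

[KL] H. Koch, T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012).

[Ko] N. Koiso, *Rigidity and infinitesimal deformability of Einstein metrics*, Osaka J. Math. 19 (1982).

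[Lo] J. Lohkamp, *Curvature h-principles*, Ann. of Math. 142 (1995).

[LS] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).

[MHLC] B. Ma, G. Huang, X. Li, Y. Chen, *Rigidity of Einstein metrics as critical points of quadratic curvature functionals on closed manifolds*, arXiv:1802.04454.

[MS] M. Simon, *Deformation of C⁰ Riemannian metrics in the direction of their Ricci curvature*, Comm. Anal. Geom. 10 (2002).

[Pe] P. Petersen, *Riemannian Geometry*, Springer.

[St] J. Streets, *The gradient flow of the L² curvature energy near the round sphere*, arXiv:1003.1707.

[SW] W. Sheng, L. Wang, *On variational properties of quadratic curvature functionals*, arXiv:1801.02017.

[Yu] W. Yuan, *Volume comparison with respect to scalar curvature*, arXiv:1609.08849.
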